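\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\ka{\kappa}
\def\si{\sigma}
\def\La{\Lambda}
\def\Au{A^{\uparrow}}
\def\Ar{A^{\rightarrow}}
\def\NE{\operatorname{NE}}
\def\sgn{\operatorname{sgn}}

\begin{document}

\title{Determinantal formulas for two-sided ladder determinantal rings\\
and for nonintersecting lattice paths with turns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the multigraded Hilbert series of an arbitrary two-sided mixed
ladder determinantal ring as a determinant of generating functions for
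two-rowed arrays. For the ring cogenerated by an $n\times n$ minor the
determinant has order at most $n$, and nothing is assumed about the ladder or
the minor. This solves two problems of Krattenthaler and Rubey. We also give an
$n\times n$ determinant that counts families of $n$ nonintersecting lattice
paths by turns in any simply connected region, with arbitrary starting and end
points on the boundary.
\end{abstract}

\section{Introduction}\label{Sec:1}

Through the work of Abhyankar and Kulkarni \cite{Abh,AK} and of Herzog and Trung
\cite{HT}, the Hilbert series of a ladder determinantal ring is tied to the
enumeration of nonintersecting lattice paths by turns. If the ring is
cogenerated by an $n\times n$ minor then there are $n$ paths, and one hopes for
a determinant of order $n$. The Lindstr\"om--Gessel--Viennot theorem
\cite{Lin,GV} does not supply one, since exchanging the tails of two paths may
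change the number of turns.

For a full matrix such a determinant is due to Abhyankar \cite{Abh}; see also
\cite{CH,Kra}. For {\it one-sided\/} ladders and minors of a single size,
Krattenthaler and Prohaska \cite{KP} proved a formula conjectured by Conca and
Herzog \cite{CH}; another proof was given by Wang \cite{Wan}. Krattenthaler and
Rubey \cite{KR} treated one-sided ladders and a general cogenerating minor,
provided that the starting and end points prescribed by the minor lie in the
ladder. In Section~3 of their paper they pose two problems: to remove this
proviso, and to pass to {\it two-sided\/} ladders. For two-sided ladders,
Ghorpade \cite{Gho} found a multiple sum for the Hilbert function and Rubey
\cite{Rub} a path interpretation of the $h$-vector, while the $a$-invariant and
the regularity were studied by Ghorpade and Krattenthaler \cite{GK} and by
Robichaux \cite{Rob}.

Two neighbouring subjects also provide determinants. By a result of Escobar,
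Fink, Rajchgot and Woo reported in \cite{Rob}, two-sided ladder determinantal
varieties are Kazhdan--Lusztig varieties of $321$-avoiding permutations. Their
Hilbert series are therefore specializations of Grothendieck polynomials
\cite{WY}, to which the determinantal formulas of Matsumura \cite{Mat} and of
Anderson, Chen and Tarasca \cite{ACT} apply. The order of those determinants is
the number of rows of a skew diagram, and it grows with the ladder even for
$2\times2$ minors. In statistical mechanics, nonintersecting paths weighted by
turns form the five-vertex model. Determinants for its partition function on a
rectangle are given, for instance, by Burenev and Pronko \cite{BP} and by de
Gier, Kenyon, Wheeler and Zhou \cite{GKWZ}.

In this paper we solve both problems of \cite{KR}. Theorem~\ref{thm:hilb} gives
the multigraded Hilbert series of every two-sided {\it mixed\/} ladder
determinantal ring in the sense of Gorla \cite{Gor}. For rings cogenerated by a
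minor it yields a determinant of order at most $n$ (Corollary~\ref{cor:cogen}).
It also yields a two-sided version of the formula of Krattenthaler and Prohaska
(Corollary~\ref{cor:KP}). The counting theorem of \cite{KR} is extended in
Theorem~\ref{thm:turns} from one-sided ladders to all simply connected regions.
The idea of filling the determinant with generating functions for two-rowed
arrays, subject to a boundary condition that shifts from one row of the
determinant to the next, comes from \cite{Kra,KR}. Our arrays have weakly
instead of strictly increasing rows, and our proofs remove one cell at a time
instead of constructing an involution.

Section~\ref{Sec:2} defines the rings and reduces their Hilbert series to a
count of monomials. The formulas are stated in Section~\ref{Sec:3}, and the two
theorems are proved in Sections~\ref{Sec:4} and~\ref{Sec:5}.
Section~\ref{Sec:6} gives a recurrence for the entries of the determinant in
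Theorem~\ref{thm:hilb} which is efficient for every shape of the boundary.

\section{Ladder determinantal rings and monomials without long diagonals}
\label{Sec:2}

The {\it cell\/} $(i,j)$ is the square $[i-1,i]\times[j-1,j]$. It lies in column
$i$ and row $j$, so that rows are counted from the bottom. For lattice points
$p=(p_1,p_2)$ and $q=(q_1,q_2)$ we write $p\le q$ if $p_1\le q_1$ and
$p_2\le q_2$, and we put $|q-p|=|q_1-p_1|+|q_2-p_2|$. We say that $q$ is {\it
south-east\/} of $p$ if $q_1\ge p_1$ and $q_2\le p_2$.

Let $\La^+$ and $\La^-$ be lattice paths from $(0,0)$ to $(a,b)$, with unit steps
east and north, such that $\La^+$ never runs below $\La^-$. We identify each of
them with its sequence of lattice points. The set $L$ of cells between the two
paths is a {\it (two-sided) ladder}, and the paths are regarded as part of its
data. They may touch, so $L$ may be disconnected or empty. Every ladder of
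\cite{KR} is of this form. (There the matrix has $a+1$ columns and $b+1$ rows.)

Place an indeterminate $X_c$ in each cell $c\in L$, read the picture as part of
a matrix, and let $K[L]$ be the polynomial ring in these indeterminates over a
field $K$. A {\it minor in\/} a set of cells is a minor all of whose entries
belong to that set. For $p\in\La^+$ let
\[
L_p=\{(i,j)\in L: i>p_1,\ j\le p_2\}.
\]
A {\it rank function\/} is any map $r:\La^+\to\{0,1,2,\dots\}$ that vanishes at
$(0,0)$ and $(a,b)$, where $L_p$ is empty anyway. Let $I(L,r)$ be the ideal
generated by the minors of size $r(p)+1$ in $L_p$, for all $p\in\La^+$. The
quotient $R(L,r)=K[L]/I(L,r)$ is a {\it mixed ladder determinantal ring}. We
grade it by giving $X_{(i,j)}$ the weight $x_iy_j$. The substitution $x_i=z$,
$y_j=1$ turns the multigraded Hilbert series into the ordinary one.

A {\it diagonal\/} is a sequence of cells with strictly increasing columns and
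strictly decreasing rows. Call a monomial of $K[L]$ {\it standard\/} if for no
$p\in\La^+$ its support contains a diagonal of $r(p)+1$ cells of $L_p$. Let
$H(L,r)$ be the sum of the weights of all standard monomials. The following
fact is known \cite{HT,Gor,KMY}. We recall its derivation to make clear that it
needs no assumption on $L$ or $r$.

\begin{theorem}\label{thm:GB}
The multigraded Hilbert series of $R(L,r)$ is $H(L,r)$.
\end{theorem}

\begin{proof}
It suffices to show that the generating minors are a Gr\"obner basis for a term
order that selects the diagonal term of every minor.

Suppose first that $L$ consists of all cells of the $a\times b$ rectangle below
$\La^+$. Then $L_p$ is a rectangle with $p_2$ rows and $a-p_1$ columns. Put
$e(p)=p_2-r(p)$ and $f(p)=a-p_1-r(p)$. The point $p$ contributes no minors unless
both numbers are positive. Let $p<p'$. By Laplace expansion, the minors for $p'$
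are redundant if $e(p')\le e(p)$, and those for $p$ are redundant if
$f(p)\le f(p')$. Discarding points one at a time, we are left with points along
which $e$ is positive and strictly increasing and $f$ is positive and strictly
decreasing. After rotating the matrix by $180^\circ$, such rank conditions are
the essential rank conditions of a vexillary permutation \cite[Sec.~9]{Ful}.
The essential minors of a vexillary permutation are a Gr\"obner basis for every
diagonal term order \cite[Theorem~3.8]{KMY}. Adding the discarded minors
preserves this property.

For general $L$, let $L^+\supseteq L$ be the ladder just considered. The leading
monomial of a nonzero element of $I(L,r)$ is divisible by the diagonal term of
a generator of $I(L^+,r)$. The diagonal of this minor lies in $L$, hence so does
the whole minor. It is therefore a generator of $I(L,r)$.
\end{proof}

\section{The determinantal formulas}\label{Sec:3}

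A {\it state\/} is a pair $(p,k)$ of a lattice point and an integer, its {\it
level}. Let $A\le E$. A {\it two-rowed array from $(A,k)$ to $(E,l)$} consists
of two weakly increasing rows of integers, the first with entries in
$(A_1,E_1]$ and the second with entries in $(A_2,E_2]$, such that the length of
the first minus the length of the second is $l-k$. We record it by the
multiplicities $\al_i$ of $i$ in the first row and $\be_j$ of $j$ in the second.
Its {\it weight\/} is $\prod_i x_i^{\al_i}\prod_j y_j^{\be_j}$. Its {\it level
at a point\/} $p$ with $A\le p\le E$ is
\[
\ka(p)=k+\sum_{i\le p_1}\al_i-\sum_{j\le p_2}\be_j .
\]
Thus $\ka(A)=k$, $\ka(E)=l$, and
\begin{equation}\label{eq:mono}
\ka(q)\ge\ka(p)\quad\text{if $q$ is south-east of $p$.}
\end{equation}

Let $\si=(A,k)$ and $\tau=(E,l)$ be states with $A,E\in\La^+$ and $k,l\ge1$. If
$A<E$, let $W_r(\si,\tau)$ be the sum of the weights of all arrays from $\si$ to
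$\tau$ such that
\begin{align}
\ka(p)&\le r(p)&&\text{for all $p\in\La^+$ with $A<p<E$,}\label{eq:up}\\
\ka(q)&\ge 1&&\text{for all $q\in\La^-$ with $A\le q\le E$.}\label{eq:low}
\end{align}
Otherwise, and in particular if $A=E$, put $W_r(\si,\tau)=0$.

For $k\ge1$, a {\it $k$-run\/} is a maximal nonempty sequence of consecutive
points of $\La^+$ at which $r\ge k$. If $A$ and $E$ are the points of $\La^+$
just before and just after it, then $(A,k)$ is its {\it source\/} and $(E,k)$ is
its {\it sink}. If $r$ is unimodal along $\La^+$, the total number of runs is
$\max r$.

\begin{theorem}\label{thm:hilb}
Let $L$ be any ladder and $r$ any rank function. Number the runs, of all levels,
from $1$ to $n$, and let $\si_s$ and $\tau_s$ be the source and the sink of the
$s$-th run. Then the multigraded Hilbert series of $R(L,r)$ is
\begin{equation}\label{eq:main}
H(L,r)=\det_{1\le s,t\le n}\big(W_r(\si_s,\tau_t)\big).
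\end{equation}
\end{theorem}

Now let $M=[u_1,\dots,u_n\mid v_1,\dots,v_n]$, where $1\le u_1<\dots<u_n\le b$
and $1\le v_1<\dots<v_n\le a$. The ring $R_M(L)$ {\it cogenerated by $M$} is the
quotient of $K[L]$ by all minors of size $n+1$ in $L$ and by those minors of
size $k\le n$ in $L$ that lie in the bottom $u_k-1$ rows or in the rightmost
$v_k-1$ columns.

\begin{corollary}\label{cor:cogen}
Let $L$ and $M$ be arbitrary, and put
\[
r(p)=\min\big(\#\{k:u_k\le p_2\},\ \#\{k:v_k\le a-p_1\}\big).
\]
Let $n'\le n$ be the number of $k$ for which the cell $(a-v_k+1,u_k)$ lies below
$\La^+$. For $k\le n'$, let $A^{(k)}$ be the last point of $\La^+$ with second
coordinate $u_k-1$, and $E^{(k)}$ the first with first coordinate $a-v_k+1$.
Then
\[
N_{s,t}(z)=(1-z)^{|E^{(t)}-A^{(s)}|-1}\,
W_r\big((A^{(s)},s),(E^{(t)},t)\big)\Big|_{x_i=z,\ y_j=1}
\]
is a polynomial, and
\[
\sum_{\ell\ge0}\dim_K R_M(L)_\ell\,z^\ell
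=\frac{\det_{1\le s,t\le n'}\big(N_{s,t}(z)\big)}{(1-z)^d},
\qquad d=\sum_{k=1}^{n'}\big(|E^{(k)}-A^{(k)}|-1\big).
\]
\end{corollary}

\begin{proof}
Every generator of $I(L,r)$ is one of the minors defining $R_M(L)$. Conversely,
a defining minor of size $k$ lies in some $L_p$ with $r(p)<k$: choose $p$ on the
line that bounds its top row from above, or its first column from the left. So
$R_M(L)=R(L,r)$. We have $r(p)\ge k$ exactly when $p_2\ge u_k$ and
$p_1\le a-v_k$. Hence there is one $k$-run for each $k\le n'$, and no other run.
Its source is $(A^{(k)},k)$ and its sink is $(E^{(k)},k)$. Now apply
Theorem~\ref{thm:hilb}. That $N_{s,t}$ is a polynomial is part of
Proposition~\ref{prop:rec}.
\end{proof}

For minors of a single size, the entries can be replaced by generating functions
for chains. A {\it chain\/} is a finite sequence of cells, repetitions allowed,
whose columns and rows both increase weakly. Its weight is the product of
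$x_iy_j$ over its terms $(i,j)$.

\begin{corollary}\label{cor:KP}
Suppose that $\La^+$ begins with $n$ vertical steps and ends with $n$ horizontal
steps. Let $C_{s,t}$ be the generating function for chains of cells in
$[0,a-t]\times[s,b]$ that have no term above $\La^+$ and that have, for each
$q\in\La^-$, at most $n-1$ terms $(i,j)$ with $i>q_1$ and $j\le q_2$. Then the
quotient of $K[L]$ by the minors of size $n+1$ in $L$ has the multigraded
Hilbert series
\[
\prod_{j=1}^{n-1}(x_{a+1-j}\,y_j)^{j-n}\det_{0\le s,t\le n-1}(C_{s,t}).
\]
\end{corollary}

The proof is at the end of Section~\ref{Sec:6}.

\begin{remark}
(1) Let $L$ be the full rectangle, and let $r=n$ except at the two ends of
$\La^+$. Then \eqref{eq:up} and \eqref{eq:low} hold automatically, and
\eqref{eq:main} is the Toeplitz determinant
$\det\big(\sum_k h_{k+t-s}(x)h_k(y)\big)$ of Gessel \cite{Ges}, where $h_k$ is
the complete symmetric function. So Theorem~\ref{thm:hilb} extends Gessel's
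identity to fillings of skew shapes. For $x_i=z$, $y_j=1$ and $-a<l<b$, Euler's
transformation gives
\begin{equation}\label{eq:euler}
\sum_k h_{k+l}(x)h_k(y)
=\frac1{(1-z)^{a+b-1}}\sum_k\binom{a-1+l}{k+l}\binom{b-1-l}{k}z^{k+l}.
\end{equation}
These are the binomial sums of \cite{Kra}, which count strictly increasing
arrays.

(2) The formula of \cite{KR} concerns the case where $\La^-$ runs along the
bottom and right sides of the rectangle, $A^{(k)}=(0,u_k-1)$ and
$E^{(k)}=(a-v_k+1,b)$. In that case Corollary~\ref{cor:cogen} has the same order
and the same denominator as that formula. In general $d$ may exceed the Krull
dimension.

(3) If $\La^-$ runs along the bottom and right sides of the rectangle, the last
condition in Corollary~\ref{cor:KP} is void. Putting $x_i=z$ and $y_j=1$, one
recovers the formula of \cite{KP}.

(4) Theorem~\ref{thm:hilb} also applies to the ladder Pfaffian rings of De Negri
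and Gorla \cite{DG}. These are defined by the Pfaffians of size $2t_k$ in
principal blocks $[a_k,b_k]$ of a generic skew-symmetric matrix $(X_{ij})$,
where $a_k$ and $b_k$ increase weakly with $k$. By \cite[Sec.~3]{GMN} the
Pfaffians are a Gr\"obner basis for an antidiagonal term order. If $X_{ij}$,
$i<j$, is placed in the cell $(i,j)$, their leading terms are the diagonals of
length $t_k$ in the sets $\{(i,j):a_k\le i<j\le b_k\}$. Hence the Hilbert series
is of the form $H(L,r)$, with a staircase as $\La^-$ and with $y_j=x_j$. Ladders
in symmetric matrices are not covered by our results.
\end{remark}

\begin{example}
Let $L$ be the $5\times5$ square without its north-west and south-east cells,
and consider all $3\times3$ minors in $L$. There are two runs, with
$\si_s=((0,0),s)$ and $\tau_t=((5,5),t)$. The only effective conditions are
$\ka(1,4)\le2$ and $\ka(4,1)\ge1$, and by \eqref{eq:mono} no array violates both.
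For $x_i=z$, $y_j=1$, the arrays that violate them have the generating functions
$z^{3-s}/(1-z)^9$ and $z^t/(1-z)^9$, respectively. Subtracting these from
\eqref{eq:euler}, we obtain the Hilbert series
\begin{multline*}
\frac1{(1-z)^{18}}\det\begin{pmatrix}
1+15z+35z^2+16z^3+z^4&5z+28z^2+30z^3+5z^4\\
5+28z+30z^2+5z^3&1+15z+35z^2+16z^3+z^4\end{pmatrix}\\
=\frac{1+7z+28z^2+47z^3+43z^4+9z^5+z^6}{(1-z)^{16}}.
\end{multline*}
\end{example}

We turn to the enumeration of paths. A {\it region\/} is a finite union $\Omega$
of cells that is homeomorphic to a closed disk. On its boundary $\partial\Omega$
we mark $2n$ distinct unit edges: $n$ {\it entries\/} $A^{(1)},\dots,A^{(n)}$,
each the left or bottom side of a cell of $\Omega$, and $n$ {\it exits\/}
$E^{(1)},\dots,E^{(n)}$, each the right or top side of a cell of $\Omega$. A {\it
path\/} from an entry $A$ to an exit $E$ enters $\Omega$ through $A$, moves from
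cell to cell of $\Omega$ by steps east and north, and leaves through $E$. It has
an {\it NE-turn\/} in a cell that it enters from below and leaves to the right,
and an {\it EN-turn\/} in a cell that it enters from the left and leaves
upwards. The first and last cells are included. A family $\mathbf P$ of paths is
{\it nonintersecting\/} if no two of them share a cell. Its weight is
\[
w(\mathbf P)=\prod_{(i,j)\text{ visited}}\frac1{1-x_iy_j}
\prod_{(i,j)\text{ NE-turn}}x_iy_j .
\]

Walk clockwise around $\partial\Omega$, and define an integer {\it height\/} $h$
on its lattice points that rises by $1$ along each entry, drops by $1$ along
each exit, and is otherwise constant. The additive constant is irrelevant. At a
marked edge the larger height is at the top or left end, and we call it the {\it
level\/} of the edge.

Suppose that there is a path from $A$ to $E$. Taking the upper or the lower of
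two such paths, cell by cell, gives another one. So there are a highest path
$P^+$ and a lowest path $P^-$. An {\it upper corner\/} of $(A,E)$ is the
north-west vertex of a cell in which $P^+$ has an EN-turn. A {\it lower
corner\/} is the south-east vertex of a cell in which $P^-$ has an NE-turn. All
corners lie on $\partial\Omega$, since otherwise the turn could be flipped.
Consider the two-rowed arrays that start at the south-west vertex of the first
cell, with the level of $A$, and end at the north-east vertex of the last cell,
with the level of $E$. Let $T(A,E)$ be the sum of the weights of those for which
\begin{equation}\label{eq:corner}
\ka(p)\le h(p)\ \text{ at all upper corners $p$},\qquad
\ka(q)\ge h(q)+2\ \text{ at all lower corners $q$}.
\end{equation}
If there is no path from $A$ to $E$, put $T(A,E)=0$.

\begin{theorem}\label{thm:turns}
Let $\Omega$ be any region with $n$ entries and $n$ exits. Suppose that there is
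a nonintersecting family $\mathbf P=(P_1,\dots,P_n)$ with $P_s$ running from
$A^{(s)}$ to $E^{(s)}$. Then the sum over all such families is
\begin{equation}\label{eq:turns}
\sum_{\mathbf P}w(\mathbf P)=\det_{1\le s,t\le n}\big(T(A^{(s)},E^{(t)})\big).
\end{equation}
\end{theorem}

\begin{remark}
(1) All these families visit the same number $N$ of cells. For $x_i=z$, $y_j=1$,
the determinant multiplied by $(1-z)^N$ is therefore
$\sum_{\mathbf P}z^{\NE(\mathbf P)}$, where $\NE$ counts NE-turns.

(2) The lattice points of \cite{KR} are our cells. To count the families of
\cite[Theorem~2]{KR}, keep only those cells of the ladder that are weakly
north-east of some starting point and weakly south-west of some end point. The
entries are the left sides of the starting cells, and the exits are the top
sides of the end cells. Each edge-connected component of the remaining set is a
region, because its rows are intervals. The same construction counts paths
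inside a two-sided ladder. Theorem~\ref{thm:turns} also lets paths start and end
anywhere along the two boundaries of the ladder.
\end{remark}

\section{Proof of Theorem~\ref{thm:hilb}}\label{Sec:4}

Write $D(L,r)$ for the determinant in \eqref{eq:main}. We show that $D(L,r)$ and
$H(L,r)$ behave alike when a value of $r$ is redundant (Subsection~\ref{Sub:red}),
that they agree for the empty ladder (Subsection~\ref{Sub:empty}), and that they
obey the same recurrence when a corner cell is removed
(Subsection~\ref{Sub:cell}). For $H$, this recurrence is the vertex decomposition
familiar from \cite{KMY,GMN}.

The reflection $(p_1,p_2)\mapsto(b-p_2,a-p_1)$ maps ladders to ladders and
preserves diagonals. It interchanges the two rows of an array and preserves
levels. It also interchanges sources with sinks, and so transposes the matrix.
Up to renaming the variables, it therefore preserves both $H$ and $D$.

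\subsection{Lowering the rank function}\label{Sub:red}

Let $p\in\La^+$ with $m=r(p)\ge1$, let $\pi=(p,m)$, and let $r'$ be obtained
from $r$ by lowering the value at $p$ to $m-1$. Then, for all states
$\si=(A,k)$ and $\tau=(E,l)$ on $\La^+$ with positive levels,
\begin{equation}\label{eq:split}
W_r(\si,\tau)=W_{r'}(\si,\tau)+W_{r'}(\si,\pi)\,W_{r'}(\pi,\tau).
\end{equation}
This is clear unless $A<p<E$. In that case, an array with $\ka(p)=m$ is the
concatenation of an array from $\si$ to $\pi$ and an array from $\pi$ to $\tau$.
Every instance of \eqref{eq:up} and \eqref{eq:low} concerns just one of the two
parts, except for the points $q\in\La^-$ incomparable with $p$. These lie
south-east of $p$, so $\ka(q)\ge m\ge1$ holds automatically by \eqref{eq:mono}.
This proves \eqref{eq:split}.

\begin{lemma}\label{lem:red}
In this situation, suppose that $\La^+$ reaches $p$ by a horizontal step from a
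point $p^-$ with $r(p^-)<m$. Then $H(L,r)=H(L,r')$ and $D(L,r)=D(L,r')$. The same
holds if $\La^+$ leaves $p$ by a vertical step to a point $p^+$ with $r(p^+)<m$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat the first case. The claim for $H$ follows
from $L_p\subseteq L_{p^-}$.

The state $\si=(p^-,m)$ is a source for $r$, and there is no sink at $p$. An
array that starts at $\si$ has $\ka(p)\ge m$. Hence $W_{r'}(\si,\tau)=0$ for
every sink $\tau$, while $W_{r'}(\si,\pi)=1$. By \eqref{eq:split}, the row of
$\si$ in $D(L,r)$ is $W_{r'}(\pi,\cdot)$. Subtract suitable multiples of it from
the other rows. By \eqref{eq:split} again, $D(L,r)$ becomes the determinant of
$W_{r'}$ on the sources and sinks of $r$, with $\si$ replaced by $\pi$.

Let $p^+$ be the successor of $p$. If $r(p^+)\ge m$, this determinant is
$D(L,r')$. Otherwise $\{p\}$ is an $m$-run of $r$, with sink $\tau=(p^+,m)$, and
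the other runs of $r$ are the runs of $r'$. We have $W_{r'}(\pi,\tau)=1$. If the
step from $p$ to $p^+$ is horizontal, an array starting at $\pi$ has
$\ka(p^+)\ge m>r(p^+)$. It cannot continue beyond $p^+$, and the sinks at $p^+$
have level at most $m$. So the rest of the row of $\pi$ is zero. If the step is
vertical, an array ending at $\tau$ has $\ka(p)\ge m>r'(p)$. It cannot start
before $p$, and $\pi$ is the only source at $p$. So the rest of the column of
$\tau$ is zero. In both cases, expansion along this row or column gives
$D(L,r')$.
\end{proof}

\subsection{The empty ladder}\label{Sub:empty}

If $L$ is empty, then $\La^+=\La^-$ and $H(L,r)=1$. Form a directed graph whose
vertices are the states $(p,k)$ with $p\in\La^+$ and $1\le k\le r(p)$, together
with a separate vertex for each source and each sink. For each step from $p$ to
$p'$, join every non-sink $(p,k)$ to every non-source $(p',k')$ such that
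$k'\ge k$ if the step is horizontal, and $k'\le k$ if it is vertical. Give the
edge the weight $x_{p'_1}^{k'-k}$ or $y_{p'_2}^{k-k'}$, respectively. Then
$W_r(\si_s,\tau_t)$ is the generating function for paths from $\si_s$ to
$\tau_t$. By \cite{Lin,GV}, $D(L,r)$ is the signed generating function for
vertex-disjoint families of paths from the sources to the sinks.

Fix a step from $p$ to $p'$, and let $\mu=\max(r(p),r(p'))$. The edges over this
step begin and end at the levels $1,\dots,\mu$. The number of paths of a family
that use the step is the number of sources up to $p$ minus the number of sinks
up to $p$. This is the number of runs containing $p$ or $p'$, which is $\mu$. So
the family induces a permutation of $\{1,\dots,\mu\}$ that never decreases, or
never increases, its argument. This permutation is the identity. Consequently
there is exactly one family. It follows each run at constant level and has
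weight $1$. Thus $D(L,r)=1$.

\subsection{Removing a corner cell}\label{Sub:cell}

We now use induction on $|L|$ and, for fixed $|L|$, on $\sum_p r(p)$. Let $L$ be
nonempty. Choose a cell $c=(i,j)$ of $L$ whose left and upper neighbours are not
in $L$. Then $\La^+$ passes through
\[
p^-=(i-1,j-1),\qquad p=(i-1,j),\qquad p^+=(i,j).
\]
Put $m=r(p)$. If $r(p^-)>m$ or $r(p^+)>m$, Lemma~\ref{lem:red} lowers that
value, and we are done by induction. So assume that $r(p^-),r(p^+)\le m$.

Let $L'=L\setminus\{c\}$. Its upper path passes through $p^\circ=(i,j-1)$ instead
of $p$. Let $r_k$ be the rank function for $L'$ that has the value $k$ at
$p^\circ$ and agrees with $r$ elsewhere. Put $\theta=x_iy_j$. We claim that
\begin{equation}\label{eq:Hrec}
H(L,r)=H(L',r_m)+\frac{\theta}{1-\theta}\,H(L',r_{m-1}),
\end{equation}
where the last term is omitted if $m=0$. Indeed, a diagonal in $L_p$ that avoids
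$c$ lies in $L_{p^-}$ or in $L_{p^+}$. Also $L'_{p^\circ}\subseteq L_{p^-}$. So
the standard monomials without $X_c$ are counted by $H(L',r_m)$. The cell $c$
belongs to no $L_q$ with $q\ne p$, and the diagonals in $L_p$ through $c$ consist
of $c$ and a diagonal in $L'_{p^\circ}$. This gives the second term.

It remains to prove \eqref{eq:Hrec} with $D$ in place of $H$. Since
$r(p^\pm)\le m$, there is no source or sink at $p$, and $(L,r)$ and $(L',r_m)$
have the same sources and sinks.

If $m=0$, every run has its sink at or before $p^-$, or its source at or after
$p^+$. The two matrices are then block triangular with the same diagonal
blocks, so $D(L,r)=D(L',r_0)$.

Let $m\ge1$ and $\pi=(p^\circ,m)$. Write $W'$ for the function $W$ of
$(L',r_{m-1})$. Let $B$ be the matrix $(W'(\si_s,\tau_t))$, let $\xi$ be the
column $(W'(\si_s,\pi))$, and let $\eta$ be the row $(W'(\pi,\tau_t))$. By
\eqref{eq:split}, the matrix of $(L',r_m)$ is $B+\xi\eta$. We show that
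\begin{equation}\label{eq:rankone}
\big(W_r(\si_s,\tau_t)\big)=B+\frac1{1-\theta}\,\xi\eta .
\end{equation}
Only entries with the source at or before $p^-$ and the sink at or after $p^+$
need attention. An array contributing to such an entry has $\ka(p^\pm)\le m$,
either by \eqref{eq:up} or because a source or sink at $p^\pm$ has level at most
$m$. In particular, the condition $\ka(p)\le m$ is implied by the others. The
arrays with $\ka(p^\circ)\le m-1$ give the entry of $B$, and those with
$\ka(p^\circ)=m$ give the entry of $\xi\eta$. If $\ka(p^\circ)=m+e$ with $e>0$,
then
\[
\al_i=\ka(p^\circ)-\ka(p^-)\ge e,\qquad \be_j=\ka(p^\circ)-\ka(p^+)\ge e.
\]
Subtract $e$ from $\al_i$ and from $\be_j$. This changes $\ka$ only north-west of
$p$, where there is no effective condition, and south-east of $p^\circ$, where
the only conditions are \eqref{eq:low} and where $\ka$ remains at least $m\ge1$.
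We obtain a bijection onto the arrays with $\ka(p^\circ)=m$, and it divides the
weight by $\theta^e$. Summing over $e$ proves \eqref{eq:rankone}.

For every scalar $\lambda$ we have
\[
\det(B+\lambda\xi\eta)=\det B+\lambda\Delta,\qquad
\Delta=-\det\begin{pmatrix}B&\xi\\ \eta&0\end{pmatrix}.
\]
Hence $D(L,r)=D(L',r_m)+\frac{\theta}{1-\theta}\Delta$, and we must show that
$\Delta=D(L',r_{m-1})$.

If $r(p^-)=r(p^+)=m$, lowering the value at $p^\circ$ cuts one $m$-run in two.
The first piece has the sink $\pi$, and the second has the source $\pi$. Since
$W'(\pi,\pi)=0$, the bordered matrix is the matrix of $(L',r_{m-1})$ with the
columns of these two runs interchanged. So $\Delta=D(L',r_{m-1})$.

Otherwise we may assume, by reflection, that $r(p^-)<m$. Then $(p^-,m)$ is a
source. Its row in $B$ is zero, because an array starting there has
$\ka(p^\circ)\ge m$. So $\Delta=\det(B+\xi\eta)=D(L',r_m)$, and this equals
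$D(L',r_{m-1})$ by Lemma~\ref{lem:red}. The theorem follows by induction and
Theorem~\ref{thm:GB}. \qed

\section{Proof of Theorem~\ref{thm:turns}}\label{Sec:5}

Without assuming that any family exists, let
\[
Z=\sum_{\pi}\sgn\pi\sum_{\mathbf P}w(\mathbf P),
\]
where $\pi$ runs over all permutations and $\mathbf P$ over the nonintersecting
families with $P_s$ going from $A^{(s)}$ to $E^{(\pi(s))}$. We first show that at
most one $\pi$ contributes. We then prove, by induction on the number of cells,
that $Z$ is the determinant in \eqref{eq:turns}. The induction follows the
pattern of the coordinate Bethe ansatz, as used by Sch\"utz \cite{Sch} for the
exclusion process: each row of the determinant obeys the recurrence of a single
path, and two rows become proportional when two paths meet.

A {\it chord\/} is a horizontal or vertical segment that joins two lattice
points of $\partial\Omega$ and otherwise lies in the interior of $\Omega$. It cuts
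$\Omega$ into two regions.

\subsection{Only one permutation contributes}

Given a nonintersecting family, extend $h$ to all lattice points of $\Omega$ as
follows. Along a unit edge directed north or west, $h$ rises by $1$ if a path
crosses the edge, and is constant otherwise. This rule is consistent around each
cell, hence on the disk $\Omega$. All edges crossed by one path have the same
pair of heights $k-1,k$, where $k$ is the level of its entry.

Consider a maximal vertical strip of cells of $\Omega$ visited by this path. Go
up its right side and then left along its top edge. On this line $h$ increases
weakly, so the path leaves the strip through the only edge where $h$ passes from
$k-1$ to $k$. The points of $\partial\Omega$ divide the line into chords and
boundary edges, and the boundary heights alone decide which piece contains that
edge. The piece is either an exit or a chord, and a chord determines the next
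strip. Thus the exit of the path does not depend on the family.

\subsection{Chords}

Let a chord have the top or left end $p$ and the other end $q$. Let $\Omega_2$ be
the part of $\Omega$ to its right or above it, and $\Omega_1$ the other part. No
path passes from $\Omega_2$ to $\Omega_1$. By the definition of $h$, the number
of exits in $\Omega_2$ minus the number of entries in $\Omega_2$ is $h(p)-h(q)$.

If $h(p)<h(q)$, then $Z=0$. The determinant vanishes too, since the rows of the
entries in $\Omega_2$ are supported on too few columns. If $h(p)=h(q)$, then no
family crosses the chord and the matrix is block triangular. Both sides factor,
with the same sign, into the corresponding quantities for $\Omega_1$ and
$\Omega_2$, and we are done by induction. So we may assume that $h(p)>h(q)$ for
all chords. This implies:

\begin{itemize}
\item[(M)] If lattice points $p,q\in\partial\Omega$ are joined by a horizontal or
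vertical segment in $\Omega$, and $q$ is south-east of $p$, then $h(p)\ge h(q)$.
The inequality is strict unless the segment lies in $\partial\Omega$.
\end{itemize}

\subsection{Removing a cell}

Let $c=(i,j)$ be the lowest cell in the leftmost column of $\Omega$. Its left and
bottom sides lie in $\partial\Omega$, so only a path that starts in $c$ can visit
it. Denote its top side by $\Au$, its right side by $\Ar$, and three of its
vertices by $c^{nw}$, $c^{ne}$, $c^{se}$. Let $\Omega'$ be the union of the other
cells, and put $\theta=x_iy_j$.

\medskip
{\it No entry at $c$.} Here $h(c^{nw})=h(c^{se})$. If $c^{ne}\in\partial\Omega$,
then (M) forces $\Au$ and $\Ar$ to lie in $\partial\Omega$. So $\Omega=c$ and
$n=0$, and both sides are $1$. Otherwise $\Omega'$ is a region, and passing to it
changes neither side.

\medskip
{\it Two entries at $c$.} Here $Z=0$. Let the bottom side $A'$ have level $k$.
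Then the left side $A$ has level $k+1$, and $h(c^{se})=k-1$. We show that
$T(A',E)=x_iT(A,E)$ for every exit $E$, so that the determinant vanishes. We may
assume that there is a path to $E$.

Every array counted by $T(A',E)$ has $\al_i\ge1$. Indeed, suppose that the lowest
path from $A'$ to $E$ has an NE-turn in column $i$. Its corner $q$ has
$h(q)\ge k-1$ by (M), and $\ka(q)\ge k+1$ forces $\al_i\ge1$. If there is no such
turn, then $E$ is the top side of a cell in column $i$. Its level is at least
$k+1$ by (M), and again $\al_i\ge1$.

Now lower $\al_i$ by $1$ and raise the starting level by $1$. This does not
change $\ka(p)$ for $p_1\ge i$. The pairs $(A,E)$ and $(A',E)$ have the same
corners, with two possible exceptions. One is $c^{nw}$ for $A$, where the
condition holds automatically. The other is $c^{se}$ for $A'$, where the
condition is $\al_i\ge1$. So we have a bijection, which divides the weight by
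$x_i$.

\medskip
{\it One entry $A$ at $c$.} Let $k$ be its level, so that $h(c^{nw})=k$ and
$h(c^{se})=k-1$. Put $\varepsilon=1$ if $A$ is the left side and
$\varepsilon=\theta$ if it is the bottom side. If $\Omega=c$, both sides are
$\theta/(1-\theta)$ when the only path has an NE-turn, and $1/(1-\theta)$
otherwise.

Let $\Omega\ne c$. If $c^{ne}$ is an interior point, then neither $\Au$ nor $\Ar$
lies in $\partial\Omega$. If $c^{ne}\in\partial\Omega$, its height is $k$ or
$k-1$. By (M), one of $\Au,\Ar$ is then an unmarked boundary edge, and the other
must be a chord. In either case $\Omega'$ is a region and $c$ carries no exit.

Whichever of $\Au,\Ar$ is not in $\partial\Omega$ may replace $A$ as an entry of
$\Omega'$. It then has level $k$, and the heights on
$\partial\Omega\cap\partial\Omega'$ are unchanged. So are the rows of the other
entries. Let $Z^{\uparrow}$ and $Z^{\rightarrow}$ be the signed sums for these two
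problems. Quantities that refer to an edge $\Au$ or $\Ar$ lying in
$\partial\Omega$ are understood to be zero. Following the path from $A$ through
$c$, we get $(1-\theta)Z=\varepsilon Z^{\rightarrow}+Z^{\uparrow}$. By induction
and linearity in the row of $A$, it remains to prove that, for every exit $E$,
\begin{equation}\label{eq:Trec}
(1-\theta)\,T(A,E)=\varepsilon\,T(\Ar,E)+T(\Au,E).
\end{equation}

\subsection{The recurrence for one row}

We may assume that there is a path from $A$ to $E$. Let $l$ be the level of $E$,
and let $P^\pm$ be the extreme paths. Since $\Omega$ is a disk, all cells between
$P^-$ and $P^+$ belong to $\Omega$.

Suppose first that $E$ is the top side of a cell in column $i$. The path is then
straight, \eqref{eq:corner} imposes nothing, and $l\ge k$ by (M). So $T(A,E)$ is
$x_i^{l-k}$ times the product of $1/(1-x_iy_{j'})$ over the cells $(i,j')$ of the
path. The same holds for $T(\Au,E)$, and $T(\Ar,E)=0$. This gives
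\eqref{eq:Trec}. We exclude this case from now on.

A turn in $c$ itself contributes either the void condition at $c^{nw}$ or the
condition $\al_i\ge1$ at $c^{se}$. The latter occurs exactly when $A$ is the
bottom side and $P^-$ crosses $\Ar$. All other corners $p$ satisfy $p\ge(i,j)$,
so their conditions are unaffected when $\al_i$ and $\be_j$ change by the same
amount. Among the arrays that satisfy the conditions at these other corners, let
$U$ be the generating function of those with $\al_i=0$, and $V$ that of those
with $\be_j=0<\al_i$. All of these arrays together have the generating function
$(U+V)/(1-\theta)$. Those with $\al_i\ge1$ have the generating function
$(\theta U+V)/(1-\theta)$. We show that
\[
U=T(\Ar,E),\qquad V=T(\Au,E).
\]
In particular, $U=0$ if $P^-$ does not cross $\Ar$, and \eqref{eq:Trec} follows.
There are four cases.

\medskip
{\it (i) $P^-$ does not cross $\Ar$.} Then $T(\Ar,E)=0$. The path $P^-$ has an
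NE-turn in column $i$ above $c$. Its corner $q$ has $h(q)\ge k-1$ by (M), which
forces $\al_i\ge1$. So $U=0$.

\medskip
{\it (ii) $P^-$ crosses $\Ar$.} The lowest path from $\Ar$ is $P^-$ without $c$.
The highest one climbs column $i+1$ until it meets $P^+$, and then follows $P^+$.
So, apart from the turns in $c$, the pairs $(A,E)$ and $(\Ar,E)$ have the same
corners, except for upper corners $p$ with $p_1=i$. For $\Ar$, such a corner can
only be $c^{ne}$, which has height $k$. For $A$, it is joined to $c^{se}$ by a
segment in $\Omega$ that contains $\Ar$, so $h(p)\ge k$ by the strict form of
(M). If $\al_i=0$, then $\ka(p)\le k$, and these conditions hold automatically.
Hence $U=T(\Ar,E)$.

\medskip
{\it (iii) $P^+$ does not cross $\Au$.} Then $T(\Au,E)=0$. If $\be_j=0<\al_i$,
then $\ka(p)\ge k+1$ whenever $p_1\ge i$ and $p_2=j$. Either $P^+$ has an EN-turn
in row $j$ to the right of $c$, or $E$ is the right side of a cell in row $j$.
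By (M), the corner has height at most $k$ in the first case, and $l\le k$ in the
second. Both are incompatible with $\ka\ge k+1$. So $V=0$.

\medskip
{\it (iv) $P^+$ crosses $\Au$.} The highest path from $\Au$ is $P^+$ without $c$.
The lowest one runs along row $j+1$ until it meets $P^-$, and then follows $P^-$.
This path has an NE-turn in column $i$, whose corner has height at least $k-1$.
So every array counted by $T(\Au,E)$ has $\al_i\ge1$. Apart from the turns in
$c$, the pairs $(A,E)$ and $(\Au,E)$ have the same corners, except for lower
corners $q$ with $q_2=j$. For $\Au$, such a corner can only be $c^{ne}$, which
has height $k-1$. For $A$, it is joined to $c^{nw}$ by a segment in $\Omega$ that
contains $\Au$, so $h(q)\le k-1$ by the strict form of (M). If $\be_j=0<\al_i$,
then $\ka(q)\ge k+1$, and these conditions hold automatically. Hence
$V=T(\Au,E)$.

\medskip
This establishes \eqref{eq:Trec}, and with it the theorem. \qed

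\section{Enumeration of two-rowed arrays}\label{Sec:6}

We return to the entries of \eqref{eq:main}. If $r$ vanishes at a point strictly
between a source and a sink, then the matrix is block triangular and that entry
is not needed. So fix $A<E$ on $\La^+$ with $r\ge1$ strictly between them, and
fix a level $l\ge1$.

Let $k\ge1$, and let $p$ be a lattice point weakly between $\La^-$ and $\La^+$
with $A\le p<E$. Let $G(p,k)$ be the generating function for the arrays from
$(p,k)$ to $(E,l)$ that satisfy \eqref{eq:up} and \eqref{eq:low} with $p$ in place
of $A$. Thus $G(A,k)=W_r((A,k),(E,l))$. Put $G^*(p,k)=0$ if $p\in\La^+$ and
$k>r(p)$, and $G^*(p,k)=G(p,k)$ otherwise. Finally, put $G^*(E,k)=\delta_{k,l}$.

\begin{proposition}\label{prop:rec}
Let $p=(i-1,j-1)$, $p'=(i,j-1)$, $p''=(i-1,j)$ and $p'''=(i,j)$. If $\La^+$ has a
horizontal step starting at $p$, then
\begin{equation}\label{eq:r1}
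G(p,k)=\sum_{k'\ge k}x_i^{k'-k}\,G^*(p',k'),
\end{equation}
and the sum is finite. Otherwise,
\begin{equation}\label{eq:r2}
G(p,k)=G^*(p'',k)+y_j\,G(p,k-1)\qquad(k\ge2).
\end{equation}
In the latter case, $G(p,1)=G^*(p'',1)$ if $p_1=E_1$ or if $\La^-$ has a vertical
step starting at $p$. If neither of these holds, then
\begin{equation}\label{eq:r3}
G(p,1)=\frac{G^*(p',1)+G^*(p'',1)-G^*(p''',1)}{1-x_iy_j}.
\end{equation}
For $x_i=z$, $y_j=1$, the series $(1-z)^{|E-p|-1}G(p,k)$ is a polynomial.
\end{proposition}

\begin{proof}
Consider the rectangle spanned by $p$ and $E$. If $\La^+$ has a horizontal step
at $p$, then neither boundary path meets the left side of the rectangle above
$p$. Sorting the arrays by $\al_i$ gives \eqref{eq:r1}. The sum is finite because
$p'\in\La^+$.

Otherwise $p_2<E_2$, and $\La^+$ does not meet the bottom side to the right of
$p$. On the bottom side $\ka\ge k\ge1$, so the conditions there are void. The
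arrays with $\be_j=0$ therefore give $G^*(p'',k)$. If $k\ge2$ and $\be_j\ge1$,
lowering both $k$ and $\be_j$ by $1$ changes $\ka$ only on the bottom side. This
proves \eqref{eq:r2}.

Let $k=1$. If $p_1=E_1$ or $p''\in\La^-$, then $\ka(p'')\ge1$, which forces
$\be_j=0$. In the remaining case $\La^-$ does not meet the left side above $p$.
At the points of $\La^+$ on that side above $p$ we have $\ka\le1\le r$, so these
conditions are void as well. All other conditions involve $\al_i$ and $\be_j$
only through $\al_i-\be_j$. Hence $(1-x_iy_j)G(p,1)$ counts the arrays with
$\al_i=0$ or $\be_j=0$, and inclusion--exclusion gives \eqref{eq:r3}.

The last assertion follows by induction on $|E-p|$ and then on $k$. Only
\eqref{eq:r3} introduces a denominator, and it applies only when $|E-p|\ge2$.
\end{proof}

Only levels up to $\rho=\max r$ occur in the computation of \eqref{eq:main}.
Evaluating \eqref{eq:r1} by Horner's rule, we obtain a whole column of the
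determinant with $O(\rho ab)$ arithmetic operations on rational functions. This
bound does not depend on the number of corners of $L$, in contrast to the
multiple sums of \cite[Sec.~5]{KR}.

\begin{proof}[Proof of Corollary~\ref{cor:KP}]
Take $r=n$ except at the ends of $\La^+$. The sources are $((0,0),k)$ and the
sinks are $((a,b),k)$, for $1\le k\le n$. Let $\tau$ be a state on the last $n-1$
steps of $\La^+$, with level between $1$ and $n$. By \eqref{eq:r2}, for
$1\le j<n$ and $2\le k\le n$,
\[
W_r\big(((0,j),k),\tau\big)
=W_r\big(((0,j-1),k),\tau\big)-y_j\,W_r\big(((0,j-1),k-1),\tau\big).
\]
So, for $0\le s<n$, the row of $((0,s),n)$ is $(-1)^sy_1\cdots y_s$ times the row
of the source $((0,0),n-s)$, plus a combination of rows of sources of higher
level. By reflection, the same holds for the column of $((a-t,b),n)$, with the
factor $(-1)^tx_a\cdots x_{a+1-t}$. Therefore
\[
\det_{0\le s,t\le n-1}\Big(W_r\big(((0,s),n),((a-t,b),n)\big)\Big)
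=\prod_{j=1}^{n-1}(x_{a+1-j}\,y_j)^{n-j}\,H(L,r).
\]
The arrays in this determinant have two rows of equal length. Pairing their
entries in order turns them into chains. At any point $p$, the difference
$\ka(p)-n$ is the number of terms $(i,j)$ with $i\le p_1$ and $j>p_2$, minus the
number with $i>p_1$ and $j\le p_2$. For a chain, one of these two numbers is
zero. Hence \eqref{eq:up} says that no term lies above $\La^+$, and
\eqref{eq:low} says that the second number is at most $n-1$ at every point of
$\La^-$. The entries are thus the $C_{s,t}$.
\end{proof}

\end{document}
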